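\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\title{A short proof that there are doubly exponentially many homotopy types of simplicial complexes on $n$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newman proved that the number $h(n)$ of homotopy types of simplicial complexes on $n$ vertices is at least $2^{2^{0.02n}}$ for large $n$, as part of confirming Kalai's conjecture that it is doubly exponential. We give a short, explicit and self-contained proof, with $0.02$ replaced by any constant less than $1/4$. Combined with an earlier theorem of Newman, the same argument shows that $(\log_2 \log_2 h(n))/n \to 1$.
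\end{abstract}

\section{Introduction}

Let $h(n)$ be the number of homotopy types of simplicial complexes on $n$ vertices. A complex is a family of subsets of its vertex set, so $h(n) \leq 2^{2^n}$. Nanda \cite{Nanda} asked how fast $h(n)$ grows, and Kalai \cite{KalaiMO} conjectured that the growth is doubly exponential. Newman \cite{NewmanHomotopy} settled this by proving that $h(n) \geq 2^{2^{0.02n}}$ for large $n$.

Newman tells complexes apart by the torsion in their homology. Adapting his earlier work \cite{NewmanTorsion}, he realizes every abelian group of order $2^{2^d}$ as torsion on $25d$ vertices, for large $d$. To do so he builds exponentially long telescopes out of $d$-dimensional blocks, and folds them onto few vertices along a coloring found with the Lov\'asz Local Lemma. The Hardy--Ramanujan estimate for the partition function then counts the groups. Here we give a simpler proof of his bound on $h(n)$, in the following stronger form.

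\begin{theorem}\label{thm:main}
For every $n \geq 8$ we have $\log_2 h(n) \geq 2^{n/4}/(2n)$. In particular, $h(n) \geq 2^{2^{0.24n}}$ for all sufficiently large $n$.
\end{theorem}

We also use torsion, but we bypass Newman's realization theorem by taking many different primes in place of high powers of one prime. There are exponentially many primes up to $2^k$, and each appears as torsion in a $2$-dimensional complex on $O(k)$ vertices. The main observation is that exponentially many complexes can share one vertex set, with $k$ further vertices keeping their homology separate. No telescopes, colorings or probability are needed. The groups we obtain are the following.

\begin{theorem}\label{thm:groups}
Let $k \geq 1$ and $r = \lceil k/2 \rceil$. If $G$ is a direct sum of at most $\binom{k}{r}$ cyclic groups, each of order at most $2^k$, then there is a simplicial complex $Y$ on at most $4k+4$ vertices with $H_{r+1}(Y) \cong G$.
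\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:groups}]
Let $k = \lfloor n/4 \rfloor - 1$ and $N = \lceil 2^{k-1}/k \rceil$. Since $\binom{k}{r} \geq 2^k/(k+1)$, we have $N \leq \binom{k}{r}$. By Chebyshev's bound\footnote{Let $t = 2^{k-1}$. The exponent of a prime $p$ in $\binom{2t}{t}$ is $\sum_{i \geq 1} (\lfloor 2t/p^i \rfloor - 2\lfloor t/p^i \rfloor)$. Each term is at most $1$ and vanishes when $p^i > 2t$, so every prime power dividing $\binom{2t}{t}$ is at most $2t$. If $\pi(2t)$ is the number of primes up to $2t$, it follows that $2^t \leq \binom{2t}{t} \leq (2t)^{\pi(2t)}$, that is, $\pi(2^k) \geq 2^{k-1}/k$.} there is a set $P$ of $N$ primes, each at most $2^k$. The $2^N$ groups
\[
\bigoplus_{p \in Q} \Z/p\Z, \qquad Q \subseteq P,
\]
have distinct orders, and by Theorem \ref{thm:groups} each is $H_{r+1}$ of a complex on at most $4k+4 \leq n$ vertices. Attaching pendant edges brings the number of vertices to exactly $n$ without changing the homotopy type. As $n/4 - 2 < k < n/4$, we conclude that $\log_2 h(n) \geq N \geq 2^{n/4}/(2n)$.
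\end{proof}

Throughout, homology has integer coefficients, and the empty set is a face of every complex.

\section{Construction of small complexes with cyclic homology}

We first realize a single cyclic group. The idea of using the binary expansion of $q$ to obtain $\Z/q\Z$ on $O(\log q)$ vertices is due to Speyer \cite{Speyer}; accounts of his construction appear in \cite{LofanoLutz, NewmanTorsion}. In the version below, as in the Hadamard complexes of Lofano and Lutz \cite{LofanoLutz}, a relation of any length costs only one vertex.

\begin{lemma}\label{lem:cyclic}
If $2 \leq q \leq 2^k$, then there is a simplicial complex $X$ on $3k+4$ vertices with $H_1(X) \cong \Z/q\Z$.
\end{lemma}

\begin{proof}
Let $K$ be the complete graph on $u_0, v_0, \dots, u_k, v_k$, and let $L$ be $K$ without the edges $u_0v_0, \dots, u_kv_k$. Attach to $K$ a cone over $L$ with a new apex. Contracting this cone leaves a wedge of $k+1$ circles. So the first homology group of the complex is free abelian on generators $x_0, \dots, x_k$, where $x_i$ corresponds to the edge from $u_i$ to $v_i$.

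Every signed sum $\pm x_{i_1} \pm \dots \pm x_{i_s}$ of $s \geq 2$ distinct generators is the class of a simple cycle in $K$. Indeed, traverse the corresponding disjoint edges in turn, in the directions given by the signs, and pass from each to the next, and from the last to the first, along an edge of $L$. Coning off this cycle with one new vertex attaches a disk, which imposes the relation that the sum is zero.

Write $q - 1 = \sum_{i=1}^k \epsilon_i 2^{i-1}$ with $\epsilon_i \in \{0,1\}$, not all zero. Let $X$ be the complex obtained by imposing in this way the $k+1$ relations
\[
x_i - x_{i-1} - \dots - x_0 = 0 \quad (1 \leq i \leq k), \qquad\qquad x_0 + \sum_{i=1}^k \epsilon_i x_i = 0.
\]
The first $k$ say that $x_i = 2^{i-1}x_0$ for $1 \leq i \leq k$, and the last then says that $qx_0 = 0$. Hence $H_1(X) \cong \Z/q\Z$, and $X$ has $2(k+1) + 1 + (k+1) = 3k+4$ vertices.
\end{proof}

\section{Proof of Theorem \ref{thm:groups}}

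It remains to take direct sums using few vertices. We put all the summands on one vertex set and give each its own label, an $r$-element subset of $k$ new vertices. This extends the familiar way of placing a wedge of $\binom{k}{r}$ spheres on $k+1$ vertices (see \cite[Theorem 4.1]{GMP}), which is the case $m = 1$, $X_j = \{\emptyset\}$ of the next lemma.

\begin{lemma}\label{lem:sum}
Let $m \geq 1$ and $1 \leq r \leq k$. Let $X_1, \dots, X_N$ be simplicial complexes on at most $m$ vertices each, where $N \leq \binom{k}{r}$. Then there is a simplicial complex $Y$ on at most $m+k$ vertices such that, for all $i$,
\[
\widetilde{H}_{i+r}(Y) \cong \bigoplus_{j=1}^N \widetilde{H}_i(X_j).
\]
\end{lemma}

\begin{proof}
Take disjoint sets $V$ and $W$ of sizes $m$ and $k$. Regard every $X_j$ as a family of subsets of $V$, and choose distinct $r$-element subsets $S_1, \dots, S_N$ of $W$. Define
\[
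Z = \{F \subseteq V \cup W : |F \cap W| < r\}, \qquad
Y = Z \cup \{\sigma \cup S_j : 1 \leq j \leq N,\ \sigma \in X_j\}.
\]
A subset of $\sigma \cup S_j$ either lies in $Z$ or equals $\tau \cup S_j$ for some $\tau \subseteq \sigma$, so $Y$ is a simplicial complex. The subcomplex $Z$ is a cone, with any vertex of $V$ as apex, so $\widetilde{H}_*(Y) \cong H_*(Y,Z)$.

The relative chain complex of $(Y,Z)$ has the faces $\sigma \cup S_j$ as a basis, including those with $\sigma = \emptyset$. Orient them by ordering the vertices with $V$ before $W$. Deleting a vertex of $S_j$ gives a face of $Z$, so the relative boundary of $\sigma \cup S_j$ is $\partial\sigma$ with $S_j$ appended to each term. The relative chain complex is therefore the direct sum of the augmented chain complexes of the $X_j$, shifted up by $r$ degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Realize each nontrivial cyclic summand of $G$ by Lemma \ref{lem:cyclic}, and apply Lemma \ref{lem:sum} to these complexes with $m = 3k+4$ and $i = 1$.
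\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Remarks}

The constant $1/4$ arises only because Lemma \ref{lem:cyclic} uses about $3k$ vertices. Any construction with $o(k)$ vertices gives the best possible constant. One is supplied by the case $d = 2$ of the main theorem of \cite{NewmanTorsion}, which was not used above: \emph{there is an absolute constant $C$ such that every nontrivial finite abelian group $G$ is isomorphic to the torsion subgroup of $H_1(X)$ for some simplicial complex $X$ on at most $C\sqrt{\log_2 |G|}$ vertices.}

\begin{proposition}\label{prop:limit}
As $n \to \infty$, we have $n - O(\sqrt{n}) \leq \log_2 \log_2 h(n) \leq n$.
\end{proposition}

\begin{proof}
The upper bound was noted in the introduction. For large $n$, put $m = \lceil C\sqrt{n} \rceil$, $k = n - m$ and $r = \lceil k/2 \rceil$. As in the proof of Theorem \ref{thm:main}, choose a set $P$ of $\lceil 2^{k-1}/k \rceil \leq \binom{k}{r}$ primes, each at most $2^k$. By the quoted theorem, for each $p \in P$ there is a complex on at most $m$ vertices whose first homology group has torsion subgroup $\Z/p\Z$. For every $Q \subseteq P$, Lemma \ref{lem:sum} then gives a complex on at most $n$ vertices for which the torsion subgroup of $H_{r+1}$ is $\bigoplus_{p \in Q} \Z/p\Z$. Hence $\log_2 h(n) \geq 2^{k-1}/k = 2^{n - O(\sqrt{n})}$.
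\end{proof}

In particular $(\log_2 \log_2 h(n))/n \to 1$. This limit was proposed in \cite[Section 4]{NewmanHomotopy} as a consequence of a conjecture on the number of vertices needed to realize an arbitrary finite abelian group. Proposition \ref{prop:limit} establishes the limit without that conjecture.

By a theorem of Kleitman and Markowsky \cite{KM}, the base-$2$ logarithm of the number of labeled complexes on $n$ vertices is $(1+o(1))\binom{n}{\lfloor n/2 \rfloor}$. We close by asking whether $\log_2 h(n)$ has the same order of magnitude.

\begin{question}
Is there a constant $c > 0$ such that $\log_2 h(n) \geq c\binom{n}{\lfloor n/2 \rfloor}$ for all large $n$?
\end{question}

\end{document}
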